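\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonlinear stability of good Boussinesq multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
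We prove that an $N$-soliton of the good Boussinesq equation with speeds $c_1,\dots,c_N$ is orbitally stable if and only if $c_i^2+c_ic_j+c_j^2>\frac34$ for all $i,j$. For $i\ne j$ this inequality says that the $N$-soliton family is nonsingular, and for $i=j$ that each soliton is stable by itself. Stability holds through all overtaking and head-on collisions, with a linear bound which is uniform in the positions. It holds in $H^s\times H^{s-1}$ for $-\frac12\le s\le1$, that is, from the energy space down to the well-posedness threshold. When the inequality fails, there are data arbitrarily close to a sum of well separated solitons whose solutions blow up in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
This paper concerns the stability of multi-solitons of the good Boussinesq equation $u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0$, which we write as a system for the real pair $\bu=(u,v)$:
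\begin{equation}\label{GB}
u_t=v_x,\qquad v_t=(u-u_{xx}-u^2)_x,\qquad (t,x)\in\R^2 .
\end{equation}
This is a classical two-directional counterpart of the KdV equation. It is completely integrable, with a Lax operator of third order \cite{Za}. Unlike KdV, it has smooth localized solutions which blow up in finite time.

Let $X^s:=H^s(\R)\times H^{s-1}(\R)$ and $X^\infty:=\bigcap_sX^s$. A \emph{smooth solution} is a solution of class $C^1$ in time with values in every $X^k$. Each datum in $X^\infty$ generates a unique maximal smooth solution, which continues as long as its $X^1$ norm stays bounded \cite{BS,Lin}. It conserves the energy
\[
E[\bu]:=\frac12\int_\R(u_x^2+u^2+v^2)-\frac13\int_\R u^3 .
\]
Since $\|u\|_{L^3}^3\lesssim\|u\|_{H^{1/6}}^3\le\|u\|_{H^{-1/2}}^{5/3}\|u\|_{H^1}^{4/3}$, it follows that
\begin{equation}\label{cont}
\text{a maximal smooth solution which is bounded in $X^{-1/2}$ is global.}
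\end{equation}
We say that a solution \emph{blows up} if $\|u(t)\|_{H^{-1/2}}\to\infty$ at a finite time.

For rough data we use the following theorem of Kishimoto \cite[Theorem 1.1]{Ki}. For each $R>0$ there is $T>0$ such that data $(u,u_t)(0)$ in the ball of radius $R$ of $H^{-1/2}\times H^{-5/2}$ generate solutions on $[-T,T]$. These are unique in a Bourgain-type space, which contains the smooth solutions, and the solution map is Lipschitz into $C([-T,T];H^{-1/2}\times H^{-5/2})$. Below the exponent $-\frac12$ the problem is ill-posed. For $s\ge-\frac12$, a solution of \eqref{GB} in $X^s$ means a pair $(u,v)$ with values in $X^s$ such that $u$ is this solution and $v_x=u_t$. The last relation determines $v$.

The solitons of \eqref{GB} are $\bQ_c(x-ct)$, where $-1<c<1$ and
\[
\bQ_c:=(Q_c,-cQ_c),\qquad Q_c(x):=\tfrac32k^2\operatorname{sech}^2(\tfrac12kx),\qquad k:=\sqrt{1-c^2}.
\]

\subsection{Multi-solitons and their stability}
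Let $c=(c_1,\dots,c_N)$ be distinct speeds in $(-1,1)$. Put $k_j:=(1-c_j^2)^{1/2}$ and
\[
\Gamma_{ij}:=c_i^2+c_ic_j+c_j^2-\frac34,\qquad
A_{ij}:=\frac{(c_i-c_j)^2-3(k_i-k_j)^2}{(c_i-c_j)^2-3(k_i+k_j)^2}\quad(i\ne j).
\]
By Lemma \ref{alg} below, $A_{ij}$ has the sign of $\Gamma_{ij}$ when $\Gamma_{ij}\ne0$. When $\Gamma_{ij}=0$ it degenerates, which is the case of soliton resonance.

\begin{defn}[Multi-soliton]\label{defU}
We call $c$ \emph{admissible} if $\Gamma_{ij}>0$ for all $i\neq j$. For admissible $c$ and $y\in\R^N$, let
\[
\tau:=\sum_{I\subset\{1,\dots,N\}}A_I\exp\Big(\sum_{j\in I}k_j(x-y_j)\Big),\qquad A_I:=\prod_{i,j\in I,\ i<j}A_{ij},
\]
and
\[
\bU_c(y):=6\Big(\p_x^2\log\tau,\ \sum_jc_j\p_{y_j}\p_x\log\tau\Big)\in X^\infty .
\]
The multi-soliton with speeds $c$ is the solution $t\mapsto\bU_c(y+ct)$ of \eqref{GB}.
\end{defn}

This is Hirota's formula \cite{Hi}. Admissibility is the condition for all its coefficients to be finite and positive. We say that the multi-soliton is \emph{orbitally stable} in $X^s$ if, for every $\ep>0$, all data sufficiently close to the set $\{\bU_c(y):y\in\R^N\}$ generate global solutions which stay within distance $\ep$ of this set.

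For $N=1$, Bona and Sachs \cite{BS} proved in 1988 that $\bQ_c$ is orbitally stable in $X^1$ if $|c|>\frac12$. Asymptotic stability was studied by Maul\'en and Mu\~noz \cite{MM}, and obtained in the whole stable range by Bae, Cuccagna, Del Santo and Maeda \cite{BCDM}. For the instability of slower waves, with odd power nonlinearities, see Liu \cite{Liu} and Li, Ohta, Wu and Xue \cite{LOWX}.

For $N\ge2$, much is known about exact solutions. Manoranjan, Ortega and Sanz-Serna \cite{MOS} found that the collision of two solitons may produce a singularity. Falkovich, Spector and Turitsyn \cite{FST}, Bogdanov and Zakharov \cite{BZ}, and Rasin and Schiff \cite{RS} described collapsing, decaying and merging solitons. Alvarez and Esfahani \cite{AE} constructed multi-solitons for general power nonlinearities. To our knowledge, the stability of multi-solitons of \eqref{GB} has remained open for every $N\ge2$.

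The corresponding problem for KdV was solved by Maddocks and Sachs \cite{MS} in $H^N$, and by Killip and Vi\c{s}an \cite{KV} in $H^{-1}$. Koch and Tataru \cite{KT2} solved it for cubic NLS and mKdV. These three flows are global, and all their solitons are stable. For \eqref{GB}, two stable solitons may blow up when they meet, so global existence is itself part of the question. The energy method of Martel, Merle and Tsai \cite{MMT} treats solitons which move apart, and does not address a collision.

\subsection{Main results}
We give a complete answer.

\begin{thm}\label{main}
Let $c$ be admissible and $-\frac12\le s\le1$. The multi-soliton with speeds $c$ is orbitally stable in $X^s$ if and only if $|c_j|>\frac12$ for every $j$, that is, if and only if
\begin{equation}\label{S}
c_i^2+c_ic_j+c_j^2>\frac34\qquad\text{for all } i,j\in\{1,\dots,N\}.
\end{equation}
\end{thm}

Theorems \ref{stab} and \ref{inst} contain the detailed statements. The stability bound is linear and uniform in the positions, and the instability is by blow-up. As far as we know, for $s<1$ the stability is new even for one soliton. Condition \eqref{S} is also the exact threshold for global existence near sums of solitons, with no assumption of admissibility.

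\begin{cor}\label{sums}
Let $c_1,\dots,c_N\in(-1,1)$ be distinct and $-\frac12\le s\le1$. Then \eqref{S} holds if and only if there are $\delta,L>0$ such that every datum with
\begin{equation}\label{nearsum}
\Big\|\bu(0)-\sum_j\bQ_{c_j}(\cdot-y_j)\Big\|_{X^s}<\delta\quad\text{for some $y$ with }\min_{i\ne j}|y_i-y_j|>L
\end{equation}
generates a global solution. If \eqref{S} fails, then for all $\delta,L>0$ some smooth solution satisfying \eqref{nearsum} blows up at a positive time.
\end{cor}

\begin{rem}
No ordering of the $y_j$ is assumed. Stable solitons travelling in one direction always satisfy \eqref{S}. A symmetric head-on collision $(c,-c)$ satisfies it exactly when $|c|>\frac{\sqrt3}2$.
\end{rem}

The proof has three steps. First, we characterize a multi-soliton by a chain of $N$ second order nonlinear ODEs, one for each soliton. Next, we study their linearizations. The translation mode of each one is an explicit Wronskian without zeros. This factorizes the linearized operator and shows that it is onto, with a one-dimensional kernel, when the corresponding speed satisfies $|c_n|>\frac12$. The bounds do not depend on the positions, and no spectral theory of the non-self-adjoint Lax operator is needed. Finally, we use the same ODEs to remove the solitons from any nearby solution. What remains is $N$ conserved numbers and a small solution of \eqref{GB}. From these we build a conserved Lyapunov functional which is minimized by the multi-solitons and is coercive up to the $N$ translations.

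Several of these ideas have precedents. Miura and B\"acklund maps were used for stability by Merle and Vega \cite{MV}, Mizumachi and Pelinovsky \cite{MP}, Hoffman and Wayne \cite{HW}, Alejo and Mu\~noz \cite{AM2}, and in \cite{KT2}. An explicit Wronskian settles the spectral problem behind a Lyapunov functional in \cite{MS}, and in \cite{AM1,Al} for breathers. The Darboux--Crum formulas are classical \cite{MaSa,NF}. For $N=1$ our blow-up solutions are those of \cite{FST,BZ}, and the singular collision of two solitons is that of \cite{MOS}.

\subsection{Organization of this paper}
Section \ref{s2} collects the B\"acklund identities. Section \ref{s3} derives the chain of ODEs, and Section \ref{s4} treats their linearizations. The Lyapunov functional is constructed in Section \ref{s5}. Theorem \ref{main} and Corollary \ref{sums} are proved in Section \ref{s6}. The appendix contains the estimate for small solutions.

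We write $f'=\p_xf$ and $\ip fg=\int_\R fg$. Constants in $\lesssim$ and $\approx$ may depend on $c$, $s$ and the number of derivatives taken. They never depend on the positions $y$.

\section{Nonlinear identities}\label{s2}

From now on we use the variables $w=(q,r)$ given by
\[
q(t,x):=2u(4\sqrt3\,t,2\sqrt3\,x),\qquad r(t,x):=4v(4\sqrt3\,t,2\sqrt3\,x).
\]
This change doubles all speeds, replaces the $X^s$ norms by equivalent ones, and turns \eqref{GB} into
\begin{equation}\label{B}
q_t=r',\qquad r_t=\big(4q-\tfrac13q''-2q^2\big)'.
\end{equation}
System \eqref{B} is equivalent to $[\p_t-M_w,L_w]=0$, where
\[
L_w:=\p_x^3+3(q-1)\p_x+\tfrac32(q'+r),\qquad M_w:=\p_x^2+2q .
\]
For a real function $p$ we define
\begin{align*}
R_\pm(p;w)&:=p''\pm\tfrac32(p^2)'+p^3-3p+3qp+\tfrac32(r\pm q'),\\
\LL_\pm(p;w)z&:=z''\pm3(pz)'+3(p^2-1+q)z,\\
h_\pm(p;w)&:=\pm p'+p^2+2q,\\
D_\pm(p)w&:=\big(q\pm p',\ r\pm h_\pm(p;w)'\big).
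\end{align*}
The operator $\LL_\pm$ is the derivative of $R_\pm$ with respect to $p$. If $p=\psi'/\psi$, then $R_+=L_w\psi/\psi$ and $h_+=M_w\psi/\psi$. The next lemma is local, and applies to functions which are $C^1$ in $t$ with values in smooth functions of $x$.

\begin{lem}\label{id}
\begin{enumerate}
\item We have $\tilde w=D_+(p)w$ if and only if $w=D_-(p)\tilde w$. In this case
\[
h_+(p;w)=h_-(p;\tilde w),\qquad R_+(p;w)=R_-(p;\tilde w),
\]
and $\LL_-(p;\tilde w)$ is the formal adjoint of $\LL_+(p;w)$.
\item If $w$ solves \eqref{B} and $p$ is arbitrary, then $\rho:=R_\pm(p;w)$ satisfies
\begin{equation}\label{key}
\rho_t\mp\rho''-2p\rho'=\LL_\pm(p;w)\big(p_t-h_\pm(p;w)'\big).
\end{equation}
\item If $w$ solves \eqref{B}, $R_\pm(p;w)=\la$ is constant and $p_t=h_\pm(p;w)'$, then $\tilde w:=D_\pm(p)w$ solves \eqref{B}. For the upper sign we also have
\begin{equation}\label{inter}
(\p_x-p)L_w=L_{\tilde w}(\p_x-p),\qquad(\p_x-p)(\p_t-M_w)=(\p_t-M_{\tilde w})(\p_x-p).
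\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows by substitution. The change $(q,r,p)(t,x)\mapsto(q,-r,-p)(-t,x)$ preserves \eqref{B} and turns $R_-,\LL_-,h_-,D_-$ into $-R_+,\LL_+,h_+,D_+$. So it is enough to prove (2) and (3) for the upper sign.

Choose $\psi>0$ with $\psi'=p\psi$. For any function $Z$, Leibniz' rule gives
\[
L_w(\psi Z)=\psi\,(\rho Z+\LL_+Z').
\]
Take $Z:=(\psi_t-M_w\psi)/\psi$, so that $Z'=p_t-h_+'$. Since $L_w$ commutes with $\p_t-M_w$,
\[
L_w(\psi Z)=(\p_t-M_w)(\rho\psi)=\psi\,(\rho_t-\rho''-2p\rho'+\rho Z).
\]
Comparing the two expressions proves \eqref{key}.

For (3), put $\beta:=2p'+p^2+3(q-1)$. Expanding the products and using $R_+=\la$, we find
\[
L_w-\la=(\p_x^2+p\p_x+\beta)(\p_x-p),\qquad L_{\tilde w}-\la=(\p_x-p)(\p_x^2+p\p_x+\beta).
\]
This gives the first identity in \eqref{inter}. The two sides of the second one differ by $p_t-h_+'=0$. Together they imply $[\p_t-M_{\tilde w},L_{\tilde w}](\p_x-p)=0$. The commutator is an ordinary differential operator, so it vanishes.
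\end{proof}

We shall use two standard product estimates, valid for $-\frac12\le s\le1$:
\begin{equation}\label{prod}
\|fg\|_{H^{s-1}}\lesssim\|f\|_{H^s}\|g\|_{H^{s+1}},\qquad\|fg\|_{H^s}\lesssim\|f\|_{H^{s+1}}\|g\|_{H^{s+1}}.
\end{equation}
For $s>-\frac12$ they hold because $H^{s+1}$ acts on $H^s$ by multiplication. For $s=-\frac12$ the first is dual to $H^{1/2}\cdot H^{3/2}\subset H^{1/2}$, and the second follows from $H^{1/2}\subset L^4$. By \eqref{prod} and density, Lemma \ref{id}(1) remains true for the rough functions used in Section \ref{s5}.

\section{Elliptic equations for multi-solitons}\label{s3}

\subsection{The spectral intervals}
Let $\mu_j:=2c_j$ and $\la_j:=\mu_j^3-3\mu_j$. Then
\begin{equation}\label{cubic}
z^3-3z-\la_j=(z-\mu_j)g_j(z),\qquad g_j(z):=z^2+\mu_jz+\mu_j^2-3=(z-a_j)(z-b_j),
\end{equation}
where $a_j:=-c_j-\sqrt3k_j$ and $b_j:=-c_j+\sqrt3k_j$. We set
\[
\ka_j:=b_j-a_j,\qquad\theta_j:=\ka_j(x-y_j),\qquad\theta_I:=\sum_{j\in I}\theta_j,\qquad\DD:=\sum_j\mu_j\p_{y_j}.
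\]
In the new variables, with rescaled positions, we have $\tau=\sum_IA_Ie^{\theta_I}$. The profile $\bU_c$ becomes $(\p_x^2\log\tau,\p_x\DD\log\tau)$.

\begin{lem}\label{alg}
For all $i,j$ we have $\Gamma_{ij}>0$ if and only if $\mu_i\notin[a_j,b_j]$. For $i\ne j$,
\begin{equation}\label{res}
A_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)},\qquad g_j(a_i)g_j(b_i)=16(c_i-c_j)^2\Gamma_{ij}.
\end{equation}
The second expression is the product of the numerator and the denominator of the first.
\end{lem}

\begin{proof}
The first claim follows from $g_j(\mu_i)=4\Gamma_{ij}$. The formula for $A_{ij}$ is a substitution. Evaluating \eqref{cubic} at $a_i$ and at $b_i$ and multiplying, we get
\[
4\Gamma_{ij}\,g_j(a_i)g_j(b_i)=(\la_i-\la_j)^2=(\mu_i-\mu_j)^2(4\Gamma_{ij})^2 .
\]
This proves the second formula if $\Gamma_{ij}\neq0$, and by continuity in general.
\end{proof}

Let $c$ be admissible, and label the speeds so that $\ka_1\le\dots\le\ka_N$. Equivalently, $|c_1|\ge\dots\ge|c_N|$. Let $j<n$. By \eqref{res}, the points $a_n,b_n$ are either both inside $(a_j,b_j)$ or both outside $[a_j,b_j]$. The first case would give $\ka_n<\ka_j$. Hence
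\begin{equation}\label{out}
a_n,b_n\notin[a_j,b_j]\qquad\text{for }j<n.
\end{equation}

\subsection{The chain of stationary equations}
Define
\[
f_j:=e^{a_j(x-y_j)}+\gamma_je^{b_j(x-y_j)},\qquad\gamma_j:=\prod_{i\ne j}\frac{a_j-a_i}{b_j-a_i},\qquad\tau_n:=\Wr(f_1,\dots,f_n),\qquad\tau_0:=1,
\]
where $\Wr$ is the Wronskian in $x$. Expanding $\tau_n$ into Vandermonde determinants and using \eqref{res}, we obtain
\begin{equation}\label{exp}
\tau_n=\prod_{i<j\le n}(a_j-a_i)\ e^{\sum_{j\le n}a_j(x-y_j)}\,T_n,\qquad
T_n:=\sum_{I\subset\{1,\dots,n\}}A_I\,e^{\theta_I}\prod_{j\in I}\prod_{i>n}\frac{a_j-a_i}{b_j-a_i}.
\end{equation}
By \eqref{out}, all coefficients of $T_n$ are positive, so $\tau_n$ has no zeros. Also $T_N=\tau$. We put
\[
W_n:=\big(\p_x^2\log T_n,\ \p_x\DD\log T_n\big),\qquad\CC_n\phi:=\frac{\Wr(f_1,\dots,f_n,\phi)}{\tau_n},
\]
and
\[
\psi_n:=\CC_{n-1}f_n=\frac{\tau_n}{\tau_{n-1}},\qquad P_n:=\frac{\psi_n'}{\psi_n}.
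\]
Thus $W_0=0$, and $W_N(y)$ is the multi-soliton profile. The functions $W_n$ and $P_n$ do not depend on $y_j$ for $j>n$.

\begin{prop}\label{chain}
For all $y\in\R^N$ and $1\le n\le N$,
\begin{equation}\label{ode}
R_+(P_n;W_{n-1})=\la_n,\qquad W_n=D_+(P_n)W_{n-1},\qquad\DD P_n=h_+(P_n;W_{n-1})'.
\end{equation}
Along $y=y^0+\mu t$, each $W_n$ solves \eqref{B}. Moreover, along this line $\CC_n$ maps solutions of $L_0\phi=\la\phi$, $\phi_t=M_0\phi$ to solutions of $L_{W_n}\phi=\la\phi$, $\phi_t=M_{W_n}\phi$.
\end{prop}

\begin{proof}
We argue by induction. The last two claims are trivial for $n=0$. Since $\mu_n=-a_n-b_n$, along $y=y^0+\mu t$ the function $e^{-a_nb_nt}f_n$ solves $L_0\phi=\la_n\phi$ and $\phi_t=\phi''$. Hence $e^{-a_nb_nt}\psi_n$ solves the corresponding equations for $W_{n-1}$. This gives the first and third identities in \eqref{ode}. The second follows from $W_n-W_{n-1}=(P_n',\DD P_n)$.

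We also have $\CC_n=(\p_x-P_n)\CC_{n-1}$, because both sides are monic of order $n$ and annihilate $f_1,\dots,f_n$. Lemma \ref{id}(3) completes the induction.
\end{proof}

\begin{rem}\label{signs}
The computations leading to \eqref{exp} and Proposition \ref{chain} are algebraic. Suppose only that the speeds are distinct and that $\Gamma_{ij}\ne0$ for $i\neq j$, and replace $\gamma_j$ by $\epsilon_j\gamma_j$ with $\epsilon_j=\pm1$. The same computations apply on the dense open set where no $\tau_n$ vanishes. By continuity, along $y=y^0+\mu t$ the function
\[
\tau^\epsilon:=\sum_IA_Ie^{\theta_I}\prod_{j\in I}\epsilon_j
\]
gives a solution $(\p_x^2,\p_x\p_t)\log|\tau^\epsilon|$ of \eqref{B} wherever $\tau^\epsilon\ne0$.
\end{rem}

\subsection{Uniform bounds and the Wronskian}
Let $\OO$ be the class of smooth functions of $(x,y)$ which, together with each of their derivatives in $(x,y)$, are bounded by a constant times $\sum_je^{-|\theta_j|}$. Such functions are bounded in every $H^k(\R)$ and in $L^1(\R)$, uniformly in $y$. Let $\sigma_j:=(1+e^{-\theta_j})^{-1}$.

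\begin{lem}\label{unif}
The components of $W_n$ and the function $P_n-a_n-\ka_n\sigma_n$ belong to $\OO$. The translation mode $\zeta_n:=-\ka_n^{-1}\p_{y_n}P_n$ belongs to $\OO$, is positive, and satisfies
\begin{equation}\label{zeta}
\int_\R\zeta_n=1,\qquad\zeta_n\approx e^{-|\theta_n|},\qquad
\omega_n:=|\psi_n|^3\zeta_n\approx e^{(a_n-\mu_n)(x-y_n)}+e^{(b_n-\mu_n)(x-y_n)}.
\end{equation}
\end{lem}

\begin{proof}
Consider any sum $T=\sum_{I\subset\{1,\dots,n\}}C_Ie^{\theta_I}$ with positive coefficients, and put $\pi_I:=C_Ie^{\theta_I}/T$. Since
\[
\p_{\theta_l}\pi_I=\pi_I\Big(\mathbf 1_{l\in I}-\sum_{J\ni l}\pi_J\Big),
\]
every derivative of $\pi_I$ is $O(\pi_I)$. Let $j\le n$. Comparing $I$ with the set obtained by adding or removing $j$, we see that $\pi_I\lesssim e^{\theta_j}$ if $j\in I$, and $\pi_I\lesssim e^{-\theta_j}$ if $j\notin I$. Now
\[
\p_{\theta_j}\log T=\sum_{I\ni j}\pi_I=1-\sum_{I\not\ni j}\pi_I .
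\]
Using the first form for $\theta_j\le0$ and the second for $\theta_j\ge0$, we get $\p_{\theta_j}\log T-\sigma_j\in\OO$. Since $P_n=a_n+\p_x\log T_n-\p_x\log T_{n-1}$, all the claims about $\OO$ follow.

Let $\xi:=x-y_n$, and let $z$ lie outside $\bigcup_{j<n}[a_j,b_j]$. Appending $e^{z\xi}$ to $\Wr(f_1,\dots,f_{n-1})$ multiplies the term indexed by $I$ in \eqref{exp} by
\[
e^{z\xi}\prod_{j\in I}(z-b_j)\prod_{j<n,\ j\notin I}(z-a_j).
\]
This factor is nonzero, and its sign does not depend on $I$. Therefore
\begin{equation}\label{jost}
|\CC_{n-1}e^{z\xi}|\approx e^{z\xi},
\end{equation}
and all derivatives of positive order of $\log|\CC_{n-1}e^{z\xi}|$ are bounded.

By \eqref{out}, this applies to $\phi_a:=\CC_{n-1}e^{a_n\xi}$ and $\phi_b:=\gamma_n\CC_{n-1}e^{b_n\xi}$. Their sum $\psi_n$ has no zeros, and each of them dominates at one end of the line. So they have the same sign, and $|\psi_n|\approx e^{a_n\xi}+e^{b_n\xi}$. Jacobi's identity for Wronskians and the same sign argument, with two exponentials appended, give
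\[
|\Wr(\phi_a,\phi_b)|=\Big|\gamma_n\frac{\Wr(f_1,\dots,f_{n-1},e^{a_n\xi},e^{b_n\xi})}{\tau_{n-1}}\Big|\approx e^{(a_n+b_n)\xi}=e^{-\mu_n\xi}.
\]
Finally, $\p_{y_n}\psi_n=-a_n\psi_n-\ka_n\phi_b$, and so
\[
\zeta_n=\Big(\frac{\phi_b}{\psi_n}\Big)'=\frac{\Wr(\phi_a,\phi_b)}{\psi_n^2}.
\]
Thus $\zeta_n$ has no zeros. The quotient $\phi_b/\psi_n$ goes from $0$ at $-\infty$ to $1$ at $+\infty$, so $\zeta_n$ is positive and has integral one. The bounds in \eqref{zeta} follow.
\end{proof}

\section{Spectral properties around multi-solitons}\label{s4}

In Sections \ref{s4} and \ref{s5} we assume \eqref{S}. Fix $n$ and $y$, and consider the linearization of \eqref{ode} and its formal adjoint,
\[
\LL:=\LL_+(P_n;W_{n-1}),\qquad\LL^*=\LL_-(P_n;W_n).
\]
Their coefficients are bounded with all derivatives, uniformly in $y$. Differentiating the first identity of \eqref{ode} in $y_n$ gives $\LL\zeta_n=0$.

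We also need the mode which changes the speed. By \eqref{S} and Lemma \ref{alg}, $\mu_n\notin[a_n,b_n]$. Hence $a_n,b_n$ are simple roots of $z^3-3z=\la_n$. They continue to smooth roots $a(\la),b(\la)$ of $z^3-3z=\la$ for $\la$ near $\la_n$. Set
\[
P_n^\la:=P_n+(a(\la)-a_n)(1-\sigma_n)+(b(\la)-b_n)\sigma_n .
\]
By Lemma \ref{unif}, $P_n^\la$ is the sum of $a(\la)(1-\sigma_n)+b(\la)\sigma_n$ and a fixed element of $\OO$. A polynomial in $\sigma_n$ which vanishes at $0$ and $1$ belongs to $\OO$. Consequently,
\begin{equation}\label{loc}
\begin{gathered}
(P_n^\la)',\quad\big((P_n^\la)^2\big)'\quad\text{and}\quad R_\pm(P_n^\la;0)-\la\\
\text{are finite combinations of elements of $\OO$, with coefficients smooth in $\la$.}
\end{gathered}
\end{equation}
In particular, the function
\[
m:=\p_\la\big(R_-(P_n^\la;W_n)-\la\big)\big|_{\la=\la_n}=\LL^*\big(\p_\la P_n^\la|_{\la=\la_n}\big)-1
\]
belongs to $\OO$. Since $\LL\zeta_n=0$ and $\int\zeta_n=1$, it satisfies the nondegeneracy condition
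\begin{equation}\label{nondeg}
\ip m{\zeta_n}=-1 .
\end{equation}

\begin{prop}\label{iso}
Let $-\frac12\le s\le1$. The maps
\begin{align*}
\mathcal A&:H^{s+1}\to H^{s-1}\times\R,&\mathcal Az&:=(\LL z,\ip z{\zeta_n}),\\
\mathcal B&:H^{s+1}\times\R\to H^{s-1},&\mathcal B(z,\ell)&:=\LL^*z+\ell m
\end{align*}
are isomorphisms. Their inverses are bounded uniformly in $y$.
\end{prop}

\begin{proof}
We translate so that $y_n=0$, and drop the index $n$. Write $\LL=\p_x^2-1+K$, where $K$ is of first order, and let $G:=(\p_x^2-1)^{-1}$. The identity $z=G(\LL z-Kz)$, used twice, shows that $z,\LL z\in L^2$ implies $z\in H^2$, with
\begin{equation}\label{ell}
\|z\|_{H^2}\lesssim\|\LL z\|_{L^2}+\|z\|_{L^2}.
\end{equation}
The same holds for $\LL^*$.

\emph{The map $\mathcal A$ for $s=1$.} We have the factorization
\begin{equation}\label{fact}
\LL z=\frac1\omega\Big(\omega\zeta\Big(\frac z\zeta\Big)'\Big)'.
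\end{equation}
Indeed, both sides are monic of second order, have first order coefficient $3P$, and annihilate the positive function $\zeta$.

Since $\mu\notin[a,b]$, the two exponents of $\omega$ in \eqref{zeta} have the same sign. Suppose that $\mu<a$. Given $f\in L^2$, put
\[
g(x):=\frac1{\omega(x)}\int_{-\infty}^x\omega f,\qquad z_0(x):=\zeta(x)\int_0^x\frac g\zeta .
\]
By \eqref{zeta}, $\omega(x')/\omega(x)\lesssim e^{-(a-\mu)(x-x')}$ for $x'\le x$. Likewise $\zeta(x)/\zeta(x')\lesssim e^{-\ka|x-x'|}$ for $x'$ between $0$ and $x$. Young's inequality gives
\[
\|z_0\|_{L^2}\lesssim\|g\|_{L^2}\lesssim\|f\|_{L^2},
\]
and $\LL z_0=f$ by \eqref{fact}. If $\mu>b$, we start the first integral at $+\infty$ instead and obtain the same conclusion.

A second solution of $\LL z=0$ is $\zeta\int_0^x(\omega\zeta)^{-1}$. For $|x|\ge1$ its modulus is at least a constant times $1/\omega(x)$, which grows exponentially at one end of the line. So the kernel of $\LL$ in $L^2$ is $\R\zeta$. Since $\|\zeta\|_{L^2}\approx1$, these facts and \eqref{ell} prove the claim for $\mathcal A$.

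\emph{The map $\mathcal B$ for $s=1$.} By \eqref{ell}, $\LL$ and $\LL^*$ with domain $H^2$ are closed operators in $L^2$, adjoint to each other. We have shown that $\LL$ has a uniformly bounded right inverse and kernel $\R\zeta$. By duality and the closed range theorem, $\|z\|_{L^2}\lesssim\|\LL^*z\|_{L^2}$ and the range of $\LL^*$ is $\zeta^\perp$. By \eqref{nondeg}, the equation $\LL^*z+\ell m=f$ forces $\ell=-\ip f\zeta$. It then has exactly one solution, and $\|z\|_{H^2}\lesssim\|f\|_{L^2}$.

\emph{General $s$.} Let $f\in H^{s-1}$ and $z_1:=Gf-GKGf\in H^{s+1}$. Then
\[
\LL z_1-f=-KGKGf\in H^{s+1}\subset L^2,
\]
with uniform bounds. This reduces existence and the estimate to the case $s=1$. Uniqueness also reduces to that case, by \eqref{ell}. The same argument applies to $\mathcal B$.
\end{proof}

\begin{rem}
If $|c_n|<\frac12$, then $\omega$ grows at both ends and the second solution decays. The kernel of $\LL$ is then two-dimensional. The extra direction is the one used in Theorem \ref{inst}.
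\end{rem}

\section{Variational characterization of multi-solitons}\label{s5}

Fix $s\in[-\frac12,1]$. We begin with a Lyapunov functional for the zero solution.

\begin{prop}\label{small}
There are $\ep_0>0$ and a functional $\mathcal E_s$ on the ball $\|w\|_{X^s}<\ep_0$ such that $\mathcal E_s[w]\approx\|w\|_{X^s}^2$, and $\mathcal E_s$ is constant along smooth solutions of \eqref{B} which stay in this ball.
\end{prop}

For $s=1$ one takes the energy. Global well-posedness below the energy space, under a smallness condition, was recently obtained by Harrop-Griffiths \cite{HG}, and by Chen and Shan \cite{CS} at the endpoint $s=-\frac12$. We claim no novelty for small data, but include a short proof of the form we need in Appendix \ref{app}.

The next lemma removes one soliton.

\begin{lem}\label{step}
There are $\rho_0,\delta_*>0$, independent of $y$, with the following properties. If $\|\tilde w-W_n(y)\|_{X^s}<\delta_*$, there is exactly one pair $(z,\la)$ with $\|z\|_{H^{s+1}}+|\la-\la_n|<\rho_0$ such that $p:=P_n^\la+z$ solves
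\[
R_-(p;\tilde w)=\la .
\]
Put $w:=D_-(p)\tilde w$ and $Y:=\ip{p-P_n}{\zeta_n}$. Then:
\begin{enumerate}
\item We have $\|z\|_{H^{s+1}}\lesssim\|\tilde w-W_n\|_{X^s}$ and
\begin{equation}\label{two}
\|\tilde w-W_n\|_{X^s}\approx\|w-W_{n-1}\|_{X^s}+|\la-\la_n|+|Y|.
\end{equation}
\item For fixed $y$, the triple $(z,\la,w)$ depends smoothly on $\tilde w$. For fixed $\tilde w$, the triple $(p,\la,w)$ is locally independent of $y$.
\item If $\tilde w(t)$ is a smooth solution of \eqref{B} lying in this ball, then $\la$ is constant, $p_t=h_-(p;\tilde w)'$, and $w(t)$ is a smooth solution of \eqref{B}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_\pm(z,\la;w):=R_\pm(P_n^\la+z;w)-\la$. By \eqref{prod} and \eqref{loc}, $F_\pm$ is a smooth map of $(z,\la,w)\in H^{s+1}\times\R\times X^s$ into $H^{s-1}$, for $\la$ near $\la_n$. Similarly $D_\pm(P_n^\la+z)w$ is smooth with values in $X^s$. The derivatives of these maps are bounded on bounded sets, uniformly in $y$.

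By \eqref{ode} and Lemma \ref{id}(1), $F_-(0,\la_n;W_n)=0$. The derivative of $F_-$ in $(z,\la)$ at this point is $\mathcal B$. Proposition \ref{iso} and the implicit function theorem give existence, uniqueness and smooth dependence, with uniform radii. They also give
\[
\|z\|_{H^{s+1}}+|\la-\la_n|\lesssim\|\tilde w-W_n\|_{X^s}.
\]
We choose the radii so small that $\p_{(z,\la)}F_-$ is invertible throughout these balls.

Since $W_{n-1}=D_-(P_n)W_n$, the right side of \eqref{two} is bounded by the left side. For the converse, Lemma \ref{id}(1) gives $F_+(z,\la;w)=0$. Expanding at $(0,\la_n;W_{n-1})$, we obtain
\[
\|\LL z\|_{H^{s-1}}\lesssim|\la-\la_n|+\|w-W_{n-1}\|_{X^s}+\|z\|_{H^{s+1}}^2 .
\]
Moreover $\ip z{\zeta_n}=Y+O(|\la-\la_n|)$. We apply the bound for $\mathcal A^{-1}$ and absorb the quadratic term, taking $\delta_*$ small. This bounds $\|z\|_{H^{s+1}}$ by the right side of \eqref{two}. Since $\tilde w=D_+(p)w$ and $W_n=D_+(P_n)W_{n-1}$, estimate \eqref{two} follows.

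If $y'$ is close to $y$, then $P_n^\la(y)-P_n^\la(y')$ is small in $H^{s+1}$. So the same $p$ and $\la$ satisfy the defining conditions at $y'$. Uniqueness completes the proof of (2).

In the situation of (3), $\la$ is $C^1$, and $z$ is $C^1$ in time with values in $H^{1/2}$. Since $H^{1/2}\subset L^4\cap L^6$, the equation $F_-=0$ shows that $z''$ is $C^1$ with values in $H^{-1}$. Hence $z$ is $C^1$ with values in $H^1$. Repeating the argument, it is $C^1$ with values in every $H^k$. Put $Z:=z_t-h_-(p;\tilde w)'$, which lies in every $H^k$. Identity \eqref{key} with $\rho=\la(t)$ reads
\[
\LL_-(p;\tilde w)\big(Z+\dot\la\,\p_\la P_n^\la\big)-\dot\la=0 .
\]
This says that $(Z,\dot\la)$ is in the kernel of $\p_{(z,\la)}F_-$. Therefore $Z=0$ and $\dot\la=0$. By Lemma \ref{id}(3), $w$ solves \eqref{B}.
\end{proof}

For a small $\delta_1>0$, consider the open set
\[
\mathcal U:=\{(w,y)\in X^s\times\R^N:\ \|w-W_N(y)\|_{X^s}<\delta_1\}.
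\]
Given $(w,y)\in\mathcal U$, put $w^{(N)}:=w$. For $n=N,\dots,1$, apply Lemma \ref{step} to $w^{(n)}$, and denote the resulting $p,\la,w,Y$ by $p_n,\Lambda_n,w^{(n-1)},Y_n$. By \eqref{two}, if $\delta_1$ is small then all steps are allowed and $\|w^{(0)}\|_{X^s}<\ep_0$. We define the Lyapunov functional
\begin{equation}\label{H}
\mathcal H:=\mathcal E_s[w^{(0)}]+\sum_{n=1}^N(\Lambda_n-\la_n)^2 .
\end{equation}

\begin{thm}\label{var}
The functional $\mathcal H$ is nonnegative on $\mathcal U$, locally independent of $y$, and zero at $(W_N(y),y)$. Uniformly on $\mathcal U$,
\begin{equation}\label{coer}
\|w-W_N(y)\|_{X^s}^2\approx\mathcal H+\sum_{n=1}^NY_n^2 .
\end{equation}
If $w(t)$ is a smooth solution of \eqref{B}, $y(t)$ is continuous, and $(w(t),y(t))\in\mathcal U$ on an interval, then $\mathcal H$ is constant on that interval.
\end{thm}

\begin{proof}
Iterating \eqref{two} and using Proposition \ref{small} gives \eqref{coer}. The claims in the first sentence follow from this, \eqref{H} and Lemma \ref{step}(2). For the last claim, we may freeze $y$ near any given time. By Lemma \ref{step}(3), each $\Lambda_n$ is then constant and $w^{(0)}$ is a smooth solution. So $\mathcal H$ is locally constant in time, by Proposition \ref{small}.
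\end{proof}

\section{Proof of the Main Theorem}\label{s6}

We state the results for \eqref{GB} and prove them in the variables of \eqref{B}.

\subsection{Stability}

\begin{thm}[Stability of multi-solitons]\label{stab}
Let $c_1,\dots,c_N\in(-1,1)$ be distinct speeds satisfying \eqref{S}, and let $-\frac12\le s\le1$. There are $\delta_0,C_0>0$, depending only on $c$ and $s$, with the following property. Suppose that $y^0\in\R^N$ and
\[
\delta:=\|\bu(0)-\bU_c(y^0)\|_{X^s}<\delta_0 .
\]
Then the solution of \eqref{GB} is global in $X^s$. There is a Lipschitz function $y:\R\to\R^N$, with $y(0)=y^0$, such that
\[
\sup_{t\in\R}\|\bu(t)-\bU_c(y(t))\|_{X^s}+\|\dot y-c\|_{L^\infty(\R)}\le C_0\delta .
\]
\end{thm}

\begin{proof}
Assume first that $w$ is a maximal smooth solution, defined on an interval $J$. Let
\[
d(t,y):=\|w(t)-W_N(y)\|_{X^s},\qquad\Omega:=\{(t,y)\in J\times\R^N:\ d(t,y)<\delta_1\}.
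\]

1. \emph{Modulation.} On $\Omega$, the vector $Y=(Y_n)$, with $Y_n=\ip{p_n-P_n}{\zeta_n}$, is a $C^1$ function of $(t,y)$. The function $p_n$ is locally independent of $y$, and $p_n-P_n=O(d)$ in $L^2+L^\infty$. Hence
\[
\p_{y_j}Y_n=-\ip{\p_{y_j}P_n}{\zeta_n}+O(d).
\]
The leading matrix is bounded. It is triangular, because $P_n$ does not depend on $y_j$ for $j>n$. Its diagonal entries are $\ka_n\|\zeta_n\|_{L^2}^2\approx1$. After decreasing $\delta_1$, the matrix $\p_yY$ therefore has a uniformly bounded inverse on $\Omega$.

By the implicit function theorem there is a maximal $C^1$ curve $(t,y(t))\in\Omega$, defined on an open interval $J'\subset J$, with
\[
y(0)=y^0,\qquad Y(t,y(t))=Y(0,y^0).
\]

2. \emph{Control of the parameters.} By Lemma \ref{step}(3), \eqref{ode} and Lemma \ref{id}(1),
\[
(\p_t+\DD)Y_n=-\ip{h_-(p_n;w^{(n)})-h_-(P_n;W_n)}{\zeta_n'}+\ip{p_n-P_n}{\DD\zeta_n}=O(d).
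\]
Here we used $\zeta_n\in\OO$, $p_n^2-P_n^2=O(d)$ in $L^1+L^\infty$, and $\|w^{(n)}-W_n\|_{X^s}\lesssim d$. Along the curve we have $\p_yY\,(\dot y-\mu)=-(\p_t+\DD)Y$. Thus
\begin{equation}\label{doty}
|\dot y(t)-\mu|\lesssim d(t,y(t)).
\end{equation}

3. \emph{Conclusion for smooth data.} Both $\mathcal H$ and $Y$ are constant along the curve. By \eqref{coer},
\begin{equation}\label{dd}
d(t,y(t))\approx d(0,y^0)\lesssim\delta\qquad\text{for }t\in J'.
\end{equation}
Choose $\delta_0$ so that the left side is at most $\delta_1/2$. Suppose that an endpoint $T$ of $J'$ belongs to $J$. By \eqref{doty}, $y(t)$ has a limit at $T$, and the limit point lies in $\Omega$. The curve then continues past $T$, which is a contradiction. Hence $J'=J$. The profiles $W_N(y)$ are uniformly bounded in $X^s$, so \eqref{dd} and \eqref{cont} give $J=\R$. Now \eqref{doty} and \eqref{dd} prove the theorem for smooth data.

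4. \emph{Rough data.} Approximate $\bu(0)$ in $X^s$ by smooth data. Let $\bu^l=(u^l,v^l)$ be their global solutions and $y^l$ the corresponding curves. The $\bu^l$ are bounded in $X^s$, uniformly in $l$ and $t$. Kishimoto's theorem, applied on successive intervals of fixed length, shows that $(u^l,u^l_t)$ converges in $H^{-1/2}\times H^{-5/2}$, locally uniformly in time. The limit $(u,u_t)$ is the solution with the given data, and it is global.

For each $t$, any weak limit point $v(t)$ of $v^l(t)$ in $H^{s-1}$ satisfies $v_x=u_t$. So there is only one, and $\bu^l(t)\rightharpoonup\bu(t)$ in $X^s$. By the Arzel\`a--Ascoli theorem, a subsequence of $y^l$ converges locally uniformly to a Lipschitz function $y$. Both estimates pass to the limit, by weak lower semicontinuity of the norms.
\end{proof}

\subsection{Instability}
We use the following observation.

\begin{lem}\label{blow}
Let $\Theta$ be smooth on $\R^2$, and positive for $t=0$ and for $t$ strictly between $0$ and $T$. Suppose that the zero set of $\Theta(T,\cdot)$ is nonempty and bounded. Then $\|\p_x^2\log\Theta(t)\|_{H^{-1}}\to\infty$ as $t\to T$ from the side of $0$.
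\end{lem}

\begin{proof}
Choose $x_-<x_+$ so that the zero set lies in $(x_-,x_+)$, and put $g:=\log\Theta(t,\cdot)$. The Dirichlet Green function of $\p_x^2$ on this interval, extended by zero, is bounded in $H^1(\R)$. Hence
\[
\sup_{[x_-,x_+]}|g|\le|g(x_-)|+|g(x_+)|+C\|g''\|_{H^{-1}}.
\]
As $t\to T$ the left side diverges, while $g(x_\pm)$ stay bounded.
\end{proof}

\begin{thm}[Instability by blow-up]\label{inst}
Let $c$ be admissible, with $|c_j|\le\frac12$ for some $j$. For all $y^0\in\R^N$ and $k\ge1$, the profile $\bU_c(y^0)$ is a limit in $X^k$ of smooth data whose solutions blow up at a positive time.
\end{thm}

\begin{proof}
With the labelling of Section \ref{s3}, we have $|c_N|\le\frac12$. Admissibility is an open condition, and $\bU_c(y^0)\in X^k$ depends continuously on $c$. So we may assume that $|c_N|<\frac12$. Then $a_N<\mu_N<b_N$. By Lemma \ref{alg}, we still have $\mu_N\notin[a_j,b_j]$ for $j<N$.

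Along $y=y^0+\mu t$, consider
\[
\psi:=e^{-a_Nb_Nt}|\psi_N|,\qquad\phi:=\big|\CC_{N-1}e^{\mu_N(x-y_N^0)+\mu_N^2t}\big|,\qquad S:=\frac\phi\psi .
\]
By \eqref{jost}, $\phi$ has no zeros. By Proposition \ref{chain}, both $\psi$ and $\phi$ solve the Lax equations for $W_{N-1}$ with the same parameter $\la_N$. Put $\xi:=x-y_N^0-\mu_Nt$. From \eqref{jost} and $a_Nb_N=\mu_N^2-3$ we get
\begin{equation}\label{Ssize}
S\approx\frac{e^{-3(1-\mu_N^2)t}}{e^{(a_N-\mu_N)\xi}+e^{(b_N-\mu_N)\xi}},
\end{equation}
and every derivative of $S$ is $O(S)$. In particular, $S$ decays exponentially as $x\to\pm\infty$.

Apply Lemma \ref{id}(3) to $W_{N-1}$ with $p=\p_x\log(\psi-\ep\phi)$. It shows that
\[
w_\ep:=W_N+(\p_x^2,\p_x\p_t)\log(1-\ep S)
\]
is a smooth solution as long as $\ep\sup_xS<1$. As $\ep\downarrow0$, we have $w_\ep(0)\to W_N(y^0)$ in $X^k$. Since $|\mu_N|<1$, \eqref{Ssize} shows that $\sup_xS\to\infty$ as $t\to-\infty$. Lemma \ref{blow} with $\Theta=\tau\,(1-\ep S)$ gives blow-up at a negative time.

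It remains to reverse time. System \eqref{B} is invariant under $w(t,x)\mapsto w(-t,-x)$. Regard $\tau$ as a function of $\theta=(\theta_j)$, and let $\vartheta_j:=\sum_{i\ne j}\log A_{ij}$. Replacing each $I$ by its complement gives
\[
\tau(-\theta)=A_{\{1,\dots,N\}}\,e^{-\sum_j\theta_j}\,\tau(\theta-\vartheta).
\]
Hence the reflection $x\mapsto-x$ maps the family $\{W_N(y):y\in\R^N\}$ onto itself. Since $y^0$ was arbitrary, the theorem follows.
\end{proof}

Theorems \ref{stab} and \ref{inst} prove Theorem \ref{main}.

\subsection{Sums of solitons}

\begin{proof}[Proof of Corollary \ref{sums}]
We first describe the functions $\tau^\epsilon$ of Remark \ref{signs} for separated positions. Assume that $\Gamma_{ij}\ne0$ for $i\ne j$. Label the solitons so that $y_1<\dots<y_N$, and let $L$ be the least gap. Put $B_j:=\prod_{i<j}A_{ij}$ and choose $\epsilon_j:=\operatorname{sign}B_j$.

Consider the interval of points $x$ for which $y_j$ is the nearest position. There the terms $I=\{1,\dots,j-1\}$ and $I=\{1,\dots,j\}$ dominate, and
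\[
\tau^\epsilon=\Big(\prod_{i<j}|B_i|e^{\theta_i}\Big)\big(1+|B_j|e^{\theta_j}\big)(1+\eta_j),
\]
where $\eta_j$ and its derivatives are $O(\sum_{i\ne j}e^{-|\theta_i|})$. So $\tau^\epsilon>0$ for large $L$. The profile generated by $\tau^\epsilon$ differs from the sum of the solitons centered at $y_j-\ka_j^{-1}\log|B_j|$ by a term which tends to zero in $X^1$ as $L\to\infty$, uniformly in $y$.

If $c$ is admissible, then all $\epsilon_j=1$. If \eqref{S} holds, data satisfying \eqref{nearsum} with $\delta$ small and $L$ large are therefore covered by Theorem \ref{stab}. If $c$ is admissible and \eqref{S} fails, we apply Theorem \ref{inst} with widely separated positions.

Finally, suppose that $c$ is not admissible. Relabel so that $\Gamma_{12}\le0$ and $c_1>c_2$. After multiplying all speeds by a number slightly less than one, we have $\Gamma_{12}<0$ and all $\Gamma_{ij}\neq0$. This changes the sum in \eqref{nearsum} by an arbitrarily small amount, uniformly in $y$.

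Fix $y_1^0<y_2^0$ with a large gap, and let $y=y^0+\mu t$. The terms of $\tau^\epsilon$ with $I\subset\{1,2\}$ are
\[
1+e^{\theta_1}-e^{\theta_2}+|A_{12}|e^{\theta_1+\theta_2}.
\]
Since $\mu_1>\mu_2$, there is a point $(t,x)$ with $t>0$ at which $\theta_2$ and $-\theta_1$ are so large that this expression is negative. Place $y_3^0,\dots,y_N^0$, with large gaps, so far to the right that $\tau^\epsilon$ is negative there too.

At $t=0$, the function $\tau^\epsilon$ is positive and generates a datum satisfying \eqref{nearsum}. On bounded time intervals, its zeros stay in a bounded set, because a single positive term dominates at each end of the line. So there is a first positive time at which $\tau^\epsilon$ vanishes. By Remark \ref{signs} it generates a smooth solution until then, and this solution blows up by Lemma \ref{blow}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{small}}\label{app}

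Let $-\frac12\le s<1$, $s_-:=\min(s,0)$, and let $\ep:=\|w\|_{X^s}$ be small. We sum a one-parameter family of conserved quantities, in the manner of \cite{KVZ,KT1}.

For real $\nu$ with $|\nu|\ge2$, we look for a solution of $R_+(p;w)=\nu^3-3\nu$ in the form $p(x)=\nu+\nu z(\nu x)$. Put
\[
q_\nu(x):=\nu^{-2}q(x/\nu),\qquad r_\nu(x):=\nu^{-3}r(x/\nu).
\]
The equation becomes
\begin{equation}\label{ric}
z''+3z'+3(1-\nu^{-2})z=-3q_\nu-\tfrac32(q_\nu'+r_\nu)-\mathcal N,\qquad\mathcal N:=3q_\nu z+3z^2+z^3+\tfrac32(z^2)'.
\end{equation}
The symbol $\ell_\nu(\xi)=-\xi^2+3i\xi+3(1-\nu^{-2})$ of the left side satisfies $|\ell_\nu|\approx1+\xi^2$, uniformly in $\nu$. Moreover,
\[
\eta:=\|(q_\nu,r_\nu)\|_{X^{s_-}}\lesssim|\nu|^{-\frac32-s_-}\ep .
\]
By \eqref{prod} and the contraction principle, \eqref{ric} has a unique small solution in $H^{s_-+1}$, which depends smoothly on $w$. Let $z_1$ be the solution with $\mathcal N$ omitted. Then $\|z\|_{H^{s_-+1}}\lesssim\eta$ and $\|z-z_1\|_{H^{s_-+1}}\lesssim\eta^2$. We define
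\[
I_\nu:=\int_\R\big(q_\nu z+z^2+\tfrac13z^3\big),\qquad
\mathcal E_s:=\sum_{\nu=2,4,8,\dots}\nu^{2s+3}(I_\nu+I_{-\nu}).
\]
The first term of $I_\nu$ is a duality pairing, which is defined because $s_-\ge-\frac12$.

\emph{Conservation.} Along a smooth solution, $z$ is $C^1$ in time with values in every $H^k$, as in Lemma \ref{step}. By \eqref{key}, $\LL_+(p;w)(p_t-h_+')=0$. After scaling, this operator is a small perturbation of the isomorphism $H^{s_-+1}\to H^{s_--1}$ with symbol $\ell_\nu$. Hence $p_t=(h_+-\nu^2)'$.

So the time derivative of each of $z,q_\nu,r_\nu$ is the $x$-derivative of an $H^1$ function. By \eqref{ric}, the same is true of $3q_\nu z+3z^2+z^3$. This density is $C^1$ in time with values in $L^1$, and therefore $I_\nu$ is constant.

\emph{The quadratic part.} Let $I_\nu^{(2)}:=\int(q_\nu z_1+z_1^2)$. Plancherel's theorem gives
\[
I^{(2)}_\nu=\int_\R\frac{\frac94\big[(4\nu^{-2}+\frac13\xi^2)|\hat q_\nu|^2+|\hat r_\nu|^2\big]+\frac32(3+3\nu^{-2}+\xi^2)\operatorname{Re}(\overline{\hat q_\nu}\,\hat r_\nu)}{|\ell_\nu(\xi)|^2}\,d\xi .
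\]
The cross term changes sign when $\nu$ is replaced by $-\nu$, and the other terms are unchanged. Undoing the scaling, we get for $\nu\geq2$
\[
I_\nu^{(2)}+I_{-\nu}^{(2)}\approx\frac1\nu\int_\R\frac{(1+\xi^2)|\hat q|^2+|\hat r|^2}{(\nu^2+\xi^2)^2}\,d\xi .
\]
For $-1<s<1$, the dyadic sum $\sum_\nu\nu^{2s+2}(\nu^2+\xi^2)^{-2}$ is comparable to $(1+\xi^2)^{s-1}$. Hence the quadratic part of $\mathcal E_s$ is comparable to $\ep^2$.

\emph{The remainder.} We have
\begin{equation}\label{rem}
I_\nu-I_\nu^{(2)}=\int_\R(q_\nu+z+z_1)(z-z_1)+\frac13\int_\R z^3=O(\eta^3).
\end{equation}
The total contribution to $\mathcal E_s$ is at most $C\ep^3\sum_\nu\nu^{2s-\frac32-3s_-}$. This sum converges for $-\frac12\le s<\frac34$.

Now let $\frac34\le s<1$, so that $s_-=0$. Since $s>\frac12$,
\[
\|z_1\|_{L^\infty}\lesssim\|\hat q_\nu\|_{L^1}+\|(1+|\xi|)^{-1}\hat r_\nu\|_{L^1}\lesssim\nu^{-2}\big(\|\hat q\|_{L^1}+\|(1+|\xi|)^{-1}\hat r\|_{L^1}\big)\lesssim\nu^{-2}\ep .
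\]
Also $\|z-z_1\|_{L^\infty}\lesssim\eta^2\lesssim|\nu|^{-3}\ep^2$, so $\|z\|_{L^\infty}\lesssim\nu^{-2}\ep$. It follows that
\[
\|z-z_1\|_{H^1}\lesssim\|\mathcal N\|_{H^{-1}}\lesssim\nu^{-2}\ep\,\eta .
\]
The expression in \eqref{rem} is therefore $O(\nu^{-2}\ep\eta^2)=O(|\nu|^{-5}\ep^3)$. Its total contribution is at most $C\ep^3\sum_\nu\nu^{2s-2}$, which is finite.

In both cases the series defining $\mathcal E_s$ converges absolutely, and the remainder is $O(\ep^3)$. Thus $\mathcal E_s\approx\ep^2$ for small $\ep$, and $\mathcal E_s$ is conserved. \qed

\end{document}
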